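\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{CO}[theorem]{Corollary}
\newtheorem{LE}[theorem]{Lemma}
\newtheorem{PR}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newenvironment{cproof}{\begin{proof}[Proof of Claim]}{\end{proof}}
\newcommand{\zC}{\mathcal C}
\newcommand{\zF}{\mathcal F}
\newcommand{\zH}{\mathcal H}
\newcommand{\zK}{\mathcal K}
\newcommand{\zN}{\mathcal N}
\newcommand{\hG}{\widehat G}
\newcommand{\hH}{\widehat H}
\newcommand{\hM}{\widehat M}

\begin{document}

\title{Packing alternating circuits exactly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the graphs $G$ such that, for every spanning subgraph $H$ and every perfect matching $M$ of $H$, the forcing number of $M$ equals the maximum number of disjoint $M$-alternating circuits of $H$. They are described by eighteen excluded cubic graphs, and also in terms of their bricks and braces. The bipartite case is the theorem of Guenin and Thomas on packing directed circuits.
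\end{abstract}

\maketitle

\section{Introduction}

All graphs are finite and loopless, and parallel edges are allowed. Let $M$ be a perfect matching of a graph $G$. A circuit is {\em $M$-alternating} if its edges lie alternately in $M$ and outside $M$. A {\em packing} is a set of pairwise vertex-disjoint $M$-alternating circuits, and a {\em transversal} is a subset of $M$ with an edge in every $M$-alternating circuit. We write $\nu(G,M)$ for the largest size of a packing and $\tau(G,M)$ for the smallest size of a transversal, so that $\nu(G,M)\le\tau(G,M)$. A set $T\subseteq M$ is a transversal exactly when no other perfect matching includes it, and $\tau(G,M)$ is known as the {\em forcing number} of $M$. We say that $G$ {\em packs} if $\tau(H,M)=\nu(H,M)$ for every spanning subgraph $H$ of $G$ and every perfect matching $M$ of $H$.

A subgraph $L$ of $G$ is {\em central} if $G\backslash V(L)$ has a perfect matching. An {\em even subdivision} of a graph $J$ arises by inserting an even number of vertices into each edge, and $G$ {\em contains} $J$ if some even subdivision of $J$ is a central subgraph of $G$. Even subdivision changes neither $\nu$ nor $\tau$, so every graph contained in a graph that packs also packs.

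If $G$ is bipartite, then directing its edges from one colour class to the other and contracting $M$ turns the $M$-alternating circuits into the directed circuits of a digraph. Every digraph arises in this way. Guenin and Thomas \cite{GT} proved that the packing and covering numbers of directed circuits agree in all subdigraphs if and only if there is no minor isomorphic to an odd double circuit or to the digraph $F_7$. In terms of matchings their theorem reads as follows (see \cite[Corollary~5.8]{GT} and the remark after it). The {\em Heawood graph} is the incidence graph of the Fano plane.

\begin{theorem}\label{gt}
A bipartite graph packs if and only if it contains neither $K_{3,3}$ nor the Heawood graph.
\end{theorem}

Our purpose is to remove the hypothesis that the graph is bipartite. To {\em truncate} a vertex of degree three is to replace it by a triangle, each vertex of which receives one of the three edges. Truncating one, two or three vertices of $K_4$ gives the {\em prism}, the {\em bicorn} and the {\em tricorn}. Let $\zN$ consist of these three graphs and the Petersen graph. Let $\zK$ (resp.\ $\zH$) consist of the graphs obtained from $K_{3,3}$ (resp.\ the Heawood graph) by truncating the vertices in a possibly empty subset of one colour class. Up to isomorphism the set $\zF=\zN\cup\zK\cup\zH$ has $4+4+10=18$ members.

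\begin{theorem}\label{main}
A graph packs if and only if it contains no member of $\zF$.
\end{theorem}

Let us check that no member of $\zF$ packs. A graph in $\zN$ has no two disjoint even circuits: the prism is too small, the two circuits of length four in the bicorn meet, and the other two graphs have ten vertices and no circuit of length four. Thus $\nu\le1$, and it suffices to find a perfect matching $M$ each of whose edges lies in another perfect matching. In the Petersen graph any $M$ will do. In the other three graphs let $M$ include the three edges leaving one of the new triangles; every edge lies in one of the three perfect matchings inherited from $K_4$, and $M$ is not one of those. For $K_{3,3}$ we have $(\nu,\tau)=(1,2)$, and for the Heawood graph $(\nu,\tau)=(2,3)$. If vertices of one colour class are truncated, then by counting every perfect matching still has exactly one edge leaving each triangle. Hence perfect matchings and alternating circuits correspond bijectively to those of the original graph, and $\nu$ and $\tau$ are unchanged.

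There is also a structural characterization, which we state in Section~\ref{sec-bricks} after the necessary definitions. It says that a matching covered graph packs if and only if it is solid and Pfaffian and none of its braces is the Heawood graph.

The proof passes to the bipartite double cover. The cover of a solid Pfaffian brick is a Pfaffian brace, and so both Theorem~\ref{gt} and the structure theorem of McCuaig \cite{McC} and Robertson, Seymour and Thomas \cite{RST} apply to it. The difficulty is that an optimal packing of the cover need not be symmetric. We show that in a minimal counterexample this forces the graph to be cubic and makes optimal packings of the cover locally unique, and we play this off against the structure theorem.

Section~\ref{sec-related} collects earlier results. In Section~\ref{sec-tight} we reduce the problem to bricks, and in Section~\ref{sec-proj} we treat graphs in the projective plane. Section~\ref{sec-bricks} derives both characterizations from one proposition, which is proved in Sections~\ref{sec-I} and~\ref{sec-II}. We end with some remarks in Section~\ref{sec-end}.

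\section{Related results}\label{sec-related}

A {\em dicut} in a digraph is a nonempty set consisting of all edges that leave some set of vertices which no edge enters. We need the theorem of Lucchesi and Younger \cite{LY}.

\begin{theorem}\label{ly}
In a connected digraph, the minimum size of a set of edges meeting every dicut equals the maximum number of pairwise disjoint dicuts.
\end{theorem}

Pachter and Kim \cite{PK} used it to show that $\tau=\nu$ for planar bipartite graphs, a special case of Theorem~\ref{gt}. Guenin \cite{Gue} characterized the digraphs that satisfy the weighted form of the equality, with weights on both vertices and edges. For a class of graphs that need not be bipartite, Zhang, Wu and Zhang \cite{ZWZ} found the excluded graphs for a different equality, between the global forcing number and the maximum anti-forcing number.

Next we recall some matching theory; see \cite{LP,LCKM}. A connected graph with at least one edge is {\em matching covered} if every edge lies in a perfect matching. Let $G$ be such a graph, and let $\delta(X)$ be the set of edges with exactly one end in $X\subseteq V(G)$. The two {\em contractions} of this cut are the graph $G/X$, in which $X$ is shrunk to a vertex, and the graph $G/(V(G)-X)$. The cut is {\em separating} if both contractions are matching covered, and {\em tight} if every perfect matching has exactly one edge in it. Tight cuts are separating, and $G$ is {\em solid} if the converse holds in $G$. A cut is {\em trivial} if one side is a single vertex. If all tight cuts of $G$ are trivial, then $G$ is a {\em brace} if it is bipartite and a {\em brick} otherwise. Repeatedly contracting nontrivial tight cuts produces {\em the bricks and braces of} $G$, which are unique up to parallel edges.

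A brick is $3$-connected, and deleting any two of its vertices leaves a graph with a perfect matching. A connected bipartite graph with colour classes of equal size is a brace if and only if every nonempty subset $U$ of a class has at least $|U|+2$ neighbours or has the whole other class as its neighbours. Braces on at least six vertices are $3$-connected.

A simple graph is {\em Pfaffian} if its adjacency matrix has a skew-symmetric signing whose determinant is the square of the number of perfect matchings. For a bipartite graph this is equivalent to the existence of a signing of the biadjacency matrix whose determinant equals the number of perfect matchings. Parallel edges are ignored in this definition.

\begin{theorem}\label{solid}
Let $G$ be a matching covered graph.
\begin{itemize}
\item[\rm(i)] $G$ is solid if and only if it contains no member of $\zN$.
\item[\rm(ii)] If $G$ is solid, then so are the contractions of every tight cut.
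\item[\rm(iii)] If $G$ is a brick, then $G$ is solid if and only if it has no spanning subgraph in which every component is a single edge or a circuit and some component is an odd circuit.
\item[\rm(iv)] If $G$ is solid, then $G$ is not Pfaffian if and only if $K_{3,3}$ can be obtained from $G$ by repeatedly passing to a matching covered central subgraph or to a contraction of a separating cut.
\end{itemize}
\end{theorem}

For (i) and (ii) see Lucchesi, Carvalho, Kothari and Murty \cite{LCKM}, together with \cite{KM} and \cite[Theorem~3.6]{KLLN}. Statement (iii) is due to Reed and Wakabayashi and to Carvalho, Lucchesi and Murty \cite{CLM04}. Statement (iv) is from \cite{CLM12}; see also \cite[Theorem~3.5]{KLLN}.

\section{Tight cuts}\label{sec-tight}

The following proof adapts that of \cite[Proposition~3.3]{GT}.

\begin{PR}\label{splice}
If both contractions of a tight cut of a matching covered graph $G$ pack, then $G$ packs.
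\end{PR}

\begin{proof}
Let $M$ be a perfect matching of a spanning subgraph $H$. Let $e$ be the edge of $M$ in the cut, and let $F$ be the set of the other edges of $H$ in the cut. By tightness, an $M$-alternating circuit that meets the cut does so in $e$ and one edge of $F$. Let $H_1,H_2$ be the two contractions of $H$, with the perfect matchings inherited from $M$, which we omit from the notation. Put $H_i'=H_i\backslash F$ and $n_i=\nu(H_i')$, and let $F_i$ be the set of $f\in F$ with $\nu(H_i'+f)=n_i$.

Suppose that some $f\in F$ lies in neither $F_1$ nor $F_2$. Maximum packings of $H_1'+f$ and $H_2'+f$ each have a circuit through $e$ and $f$. Joining these two circuits gives a packing of $H$ of size $n_1+n_2+1$. Minimum transversals of $H_1'$ and $H_2'$ together with $e$ form a transversal of $H$ of at most that size.

Otherwise $F=F_1\cup F_2$. A packing of $H_i$ uses at most one edge of $F$, so $\nu(H_i'+F_i)=n_i$, and $H_i'+F_i$ has a transversal $T_i$ of size $n_i$. Then $T_1\cup T_2$ is a transversal of $H$, while maximum packings of $H_1'$ and $H_2'$ form a packing of $H$ of size $n_1+n_2$.
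\end{proof}

The next lemma is closely related to the main theorem of Kothari, Lee, Lucchesi and Nunes da Silva \cite{KLLN}. We give a direct proof.

\begin{LE}\label{pull}
Let $\delta(X)$ be a tight cut of a matching covered graph $G$. If $G/X$ contains a cubic graph $J$, then $G$ contains $J$ or a graph obtained from $J$ by truncating one vertex.
\end{LE}

\begin{proof}
Let $L$ be a central subgraph of $G/X$ that is an even subdivision of $J$, and let $x$ be the contracted vertex. If $w\in X$ is an end of an edge of the cut, then $G[X]\backslash w$ has a perfect matching. Hence $L$ is central in $G$ if $x\notin V(L)$. Otherwise let $e_1,\dots,e_d$ be the edges of $L$ at $x$, and let $w_i$ be the end of $e_i$ in $X$. Choose perfect matchings $N_i$ of $G[X]\backslash w_i$ whose union is as small as possible. If $d=2$, then $N_1\cup N_2$ includes a path of even length, possibly zero, from $w_1$ to $w_2$, and $N_1$ matches the rest of $X$. Thus $G$ contains $J$.

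Let $d=3$, and let $S$ be the spanning subgraph of $G/(V(G)-X)$ formed by the three perfect matchings $N_i\cup\{e_i\}$. We claim that $S$ has no other perfect matching. If it does, we may assume that $N_1\cup N_2\cup N_3$ includes an $N_1$-alternating circuit $Z$. If some edge of $Z$ lies in $N_1$ only, then replacing $N_1$ by $N_1\triangle E(Z)$ makes the union smaller. So every edge of $Z$ lies in $N_2$ or $N_3$, and $Z$ alternates between them, say with $E(Z)\cap N_1\subseteq N_2$. Now replacing $N_3$ by $N_3\triangle E(Z)$ makes the union smaller. This proves the claim.

It follows that every component of $S$ is a single edge, except for the component $S'$ that includes $e_1,e_2,e_3$. At a vertex of degree three in $S'$ each edge lies in one of the three matchings. At a vertex of degree two, one edge lies in two of them and the other in one. Hence $S'$ is an even subdivision of a $2$-connected cubic graph with exactly three perfect matchings. A $2$-connected cubic graph on $n$ vertices has at least $n/4+2$ perfect matchings \cite{ELP}, so this graph has at most four vertices. By inspection it is $K_4$ or consists of three parallel edges. Replacing $x$ in $L$ by the part of $S'$ inside $X$ gives the required central subgraph of $G$.
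\end{proof}

\begin{PR}\label{closed}
Let $G$ be a matching covered graph that contains no member of $\zF$. Then no contraction of a tight cut of $G$ contains a member of $\zF$, and $G$ is solid and Pfaffian.
\end{PR}

\begin{proof}
By Theorem~\ref{solid}(i) and (ii), the graph $G$ is solid and no such contraction contains a member of $\zN$. Suppose that one contains $J\in\zK\cup\zH$. Let $J$ arise from the bipartite graph $J_0$, with colour classes $A$ and $B$, by truncating the vertices of $A'\subseteq A$. By Lemma~\ref{pull}, $G$ contains a graph $J'$ obtained from $J$ by replacing a vertex $v$ by a triangle $\Delta$. As $J'\notin\zF$, the set $A'$ is nonempty, and $v$ lies in a triangle of $J$ or in $B$. The graph $J'$ contains no member of $\zN$ and so is solid. Hence the separating cut $\delta(V(\Delta))$ is tight in $J'$. We obtain a contradiction by finding a perfect matching that includes this cut.

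If $v$ lies in a triangle $vst$ of $J$, take a perfect matching of $J$ that contains $st$ and the edge leaving the triangle at $v$. In $J'$ replace $st$ by the edges from $s$ and $t$ to $\Delta$. If $v\in B$, choose $a\in A'$. Deleting $a$, $v$ and their neighbours from $J_0$ leaves a bipartite graph that is null or $2$-regular. A perfect matching of it, together with all edges of $J_0$ at $a$ or $v$, extends to a perfect matching of $J'$, as required.

Thus the matching covered graphs that contain no member of $\zF$ form a class of solid graphs closed under both operations of Theorem~\ref{solid}(iv). Since $K_{3,3}$ is not in the class, all its members are Pfaffian.
\end{proof}

\section{The projective plane}\label{sec-proj}

The {\em double cover} $\hG$ of a graph $G$ has two vertices $v^+,v^-$ for each $v\in V(G)$, and two edges $u^+v^-,u^-v^+$ for each edge $uv$. These are the {\em lifts} of $v$ and $uv$, which in turn are their {\em images}. The graph $\hG$ is bipartite. The map $\sigma$ that exchanges the two lifts of each vertex and edge is an automorphism of $\hG$, and it exchanges the colour classes. A perfect matching $M$ of $G$ lifts to a perfect matching $\hM$ of $\hG$, and an $M$-alternating circuit lifts to two disjoint $\hM$-alternating circuits.

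\begin{PR}\label{proj}
Suppose that $G$ can be drawn in the projective plane so that a circuit is contractible if and only if it is even. Then $G$ packs.
\end{PR}

\begin{proof}
The hypothesis passes to subgraphs, so it suffices to prove $\tau(G,M)=\nu(G,M)$ for each perfect matching $M$. The drawing lifts to a drawing of $\hG$ in the sphere in which $\sigma$ is the antipodal map. Direct the edges of $\hM$ from $+$ to $-$ and all other edges from $-$ to $+$. Form the dual digraph, directing each dual edge from the face on the left to the face on the right. Since $\sigma$ reverses both the edges of $\hG$ and the orientation of the sphere, it is an automorphism of this digraph. Let $D$ be the quotient. Its vertices are the faces of $G$ and its edges are those of $G$.

Every dicut of $D$ includes an $M$-alternating circuit. Indeed, it lifts to a $\sigma$-invariant dicut of the dual, that is, to a set of edges of $\hG$ with equally many edges entering and leaving each vertex. At each vertex the edge of $\hM$ is the only entering edge or the only leaving edge. So the dicut is a disjoint union of $M$-alternating circuits.

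Conversely, an $M$-alternating circuit $C$ lifts to disjoint directed circuits $C'$ and $\sigma C'$. These bound disjoint discs $\Delta$ and $\sigma\Delta$, which lie both on the left or both on the right of their boundaries. The faces in $\Delta\cup\sigma\Delta$ show that $E(C)$ is a dicut of $D$.

By Theorem~\ref{ly} there are a set $T$ of edges meeting every $M$-alternating circuit and $|T|$ edge-disjoint $M$-alternating circuits. Such circuits are vertex-disjoint. Replacing each edge of $T-M$ by an adjacent edge of $M$ gives a transversal of size at most $|T|$.
\end{proof}

\section{Bricks}\label{sec-bricks}

We use the structure theorem of \cite{McC,RST} in combination with Theorem~\ref{gt}; see \cite[Theorems~5.3 and~5.4, Corollary~5.8]{GT}. Parallel edges are ignored when we compare a graph with the Heawood graph.

\begin{theorem}\label{tool}
Let $B$ be a Pfaffian brace other than the Heawood graph. Then $B$ packs. If $B$ is not planar, then $V(B)$ has a partition into nonempty sets $X,K_1,K_2,K_3$ such that
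\begin{itemize}
\item[\rm(i)] $X=\{a_1,a_2,b_1,b_2\}$, with $a_1,a_2$ in one colour class and $b_1,b_2$ in the other,
\item[\rm(ii)] no edge joins two of the sets $K_1,K_2,K_3$, and
\item[\rm(iii)] for each $i$, the graph $B_i$ obtained from $B[K_i\cup X]$ by adding the circuit $a_1b_1a_2b_2$ is a brace that packs.
\end{itemize}
\end{theorem}

In these circumstances $B$ is called a {\em trisum} of $B_1,B_2,B_3$.

\begin{LE}\label{cover}
If $G$ is a solid Pfaffian brick, then $\hG$ is a Pfaffian brace other than the Heawood graph. In particular, $\hG$ packs.
\end{LE}

\begin{proof}
We may assume that $G$ is simple. Let it have $n$ vertices and $\Phi$ perfect matchings. The biadjacency matrix of $\hG$ is the adjacency matrix of $G$. Its permanent counts the spanning subgraphs of $G$ made of single edges and circuits, with a factor $2$ for each circuit. By Theorem~\ref{solid}(iii) all these circuits are even, so the permanent is $\Phi^2$. Since $G$ is Pfaffian, some signing of the matrix has determinant $\Phi^2$. Thus $\hG$ is Pfaffian. It is connected because $G$ is connected and not bipartite, and it is not the Heawood graph because $n$ is even.

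Let $U\subseteq V(G)$ be nonempty, and let $N$ be the set of vertices with a neighbour in $U$. If $|U|\ge n-1$, then $N=V(G)$. Otherwise put $I=U-N$ and $W=N-U$. Then $|W|\ge2$ by $2$-connectivity. Deleting two vertices of $W$ leaves a graph with a perfect matching, which matches $I$ into the rest of $W$. Hence $|N|-|U|=|W|-|I|\ge2$, and $\hG$ is a brace.
\end{proof}

Let $\nu^*(G,M)$ be the maximum total of nonnegative weights on the $M$-alternating circuits such that the circuits through each edge of $M$ have total weight at most one. Thus $\nu\le\nu^*\le\tau$.

\begin{LE}\label{project}
Let $H$ be a spanning subgraph of a solid brick, and let $M$ be a perfect matching of $H$. Then $\tau(\hH,\hM)\le2\tau(H,M)$ and $\nu^*(\hH,\hM)=2\nu^*(H,M)$.
\end{LE}

\begin{proof}
Let $C$ be an $\hM$-alternating circuit of $\hH$, and let $N=\hM\triangle E(C)$. The image of $N$, counted with multiplicity, is a spanning union of disjoint doubled edges and circuits. The circuits are even by Theorem~\ref{solid}(iii), so the image is the sum of two perfect matchings. One of these, say $M'$, differs from $M$. Every edge of $M'-M$ has a lift in $N-\hM$, and every edge of $M-M'$ has a lift in $\hM-N$. Hence $M\triangle M'$ includes an $M$-alternating circuit $C'$ all of whose edges are images of edges of $C$.

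It follows that transversals of $H$ lift to transversals of $\hH$. Moving half the weight of each $C$ to $C'$ shows that $\nu^*(\hH,\hM)\le2\nu^*(H,M)$, and lifting circuits gives the reverse inequality.
\end{proof}

Sections~\ref{sec-I} and~\ref{sec-II} are devoted to the following statement.

\begin{PR}\label{mainprop}
Let $G$ be a solid Pfaffian brick all of whose proper spanning subgraphs pack. Then $G$ packs.
\end{PR}

\begin{proof}[Proof of Theorem~\ref{main} {\rm(assuming Proposition~\ref{mainprop})}]
Necessity was shown in the Introduction. Suppose that $G$ contains no member of $\zF$ and does not pack, and choose it with $|V(G)|+|E(G)|$ minimum. Its proper spanning subgraphs pack, so $\tau(G,M)>\nu(G,M)$ for some $M$. These numbers are additive over components, and they do not change when an edge lying in no perfect matching is deleted. Hence $G$ is matching covered. By Propositions~\ref{splice} and~\ref{closed} it has no nontrivial tight cut, and by Theorem~\ref{gt} it is not bipartite. So $G$ is a brick. It is solid and Pfaffian by Proposition~\ref{closed}, contrary to Proposition~\ref{mainprop}.
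\end{proof}

As in this proof, the question whether a graph packs reduces to matching covered graphs. For these we have the following structural characterization.

\begin{CO}\label{struct}
A matching covered graph packs if and only if each of its bricks is solid and Pfaffian, and each of its braces is Pfaffian and different from the Heawood graph.
\end{CO}

\begin{proof}
The conditions are necessary by Theorem~\ref{main} and Proposition~\ref{closed}. For sufficiency, by Proposition~\ref{splice} and Theorem~\ref{tool} we need only show that a solid Pfaffian brick $G$ contains no member of $\zF$. Theorem~\ref{solid}(i) excludes $\zN$. Theorem~\ref{solid}(iv) excludes $\zK$, because an even subdivision of a member of $\zK$ reduces to $K_{3,3}$ by contracting tight cuts.

Write the Heawood graph with edges $p_iq_i$, $p_iq_{i+1}$, $p_iq_{i+3}$ for $i\in\mathbb Z_7$, and consider the matching formed by the edges $p_iq_i$. Every alternating circuit has at least three matching edges, and the seven rotations of an alternating hexagon use each matching edge three times. Thus $\nu^*=7/3$. Neither even subdivision nor truncation in one colour class changes $\nu^*$. So if $G$ contains a member of $\zH$, then $\nu^*(H,M)=7/3$ for some spanning subgraph $H$ and some $M$. By Lemma~\ref{project}, $\nu^*(\hH,\hM)=14/3$. This is impossible, since $\hG$ packs by Lemma~\ref{cover}.
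\end{proof}

\section{Trisums, part I}\label{sec-I}

In this section and the next we suppose that $G$ is a counterexample to Proposition~\ref{mainprop}, and we fix a perfect matching $M$ with $\tau(G,M)>\nu(G,M)$. Put $\nu=\nu(G,M)$ and $k=\nu(\hG,\hM)=\tau(\hG,\hM)$. If $H$ is a proper spanning subgraph of $G$ that includes $M$, then $H$ packs, and Lemma~\ref{project} gives
\begin{equation}\label{proper}
\nu(\hH,\hM)\le2\nu(H,M).
\end{equation}

\begin{LE}\label{rigid}
We have $k\ge2\nu+1$. Every packing of size $k$ in $\hG$ uses a lift of each edge of $E(G)-M$.
\end{LE}

\begin{proof}
Let $T$ be a minimum transversal of $\hG$. It is nonempty; let $m\in M$ be the image of one of its edges. Let $H$ arise from $G$ by deleting all edges other than $m$ at one end of $m$. Then $H$ packs and $\tau(H,M)\ge\tau(G,M)-1\ge\nu$. So $G$ has a packing of size $\nu$ that avoids $m$. It lifts to $2\nu$ disjoint circuits that all avoid one edge of $T$, whence $k=|T|\ge2\nu+1$. The second statement follows by applying \eqref{proper} to $G\backslash e$ for each $e\notin M$.
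\end{proof}

Fix a packing of size $k$ in $\hG$, and let $P$ be the set of its edges outside $\hM$. Each of $v^+,v^-$ is incident with at most one edge of $P$, so by Lemma~\ref{rigid} every vertex $v$ of $G$ has degree at most three. Since $G$ is $3$-connected, it is simple and cubic, and equality holds in this count. Thus $\hM$, $P$ and $Q=\sigma P$ are perfect matchings that partition $E(\hG)$. We call $P$ and $Q$ the {\em colours}. For a colour $c$ let $\bar c$ be the other colour, and let $\zC_c$ be the set of components of $\hM\cup c$. This is a packing of size $k$ that covers every vertex.

\begin{LE}\label{nonplanar}
The graph $\hG$ is not planar.
\end{LE}

\begin{proof}
Suppose that it is drawn in the sphere. As $\hG$ is $3$-connected, $\sigma$ permutes the face boundaries. It fixes no vertex and no edge. Suppose that it fixes a face boundary $F$. Then it acts on $F$ as a half-turn. Since it exchanges the colour classes, $F$ has length $2j$ with $j$ odd, and the image of $F$ is a circuit of length $j$. The faces of a cubic bipartite plane graph can be $3$-coloured, and this gives a $3$-edge-colouring in which each face boundary has only two colours. So some perfect matching of $\hG$ includes every second edge of $F$. Its image has an odd circuit as a component, contrary to Theorem~\ref{solid}(iii).

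Hence $\sigma$ extends to an involution of the sphere without fixed points. The quotient is a closed surface of Euler characteristic one, that is, the projective plane, and $G$ is drawn in it. A circuit of $G$ is contractible exactly when it lifts to two circuits of $\hG$, that is, when it is even. By Proposition~\ref{proj}, $G$ packs, a contradiction.
\end{proof}

We may therefore apply Theorem~\ref{tool} to $\hG$, and we adopt its notation. Each $B_i$ is $3$-connected, so each vertex of $X$ has a neighbour in each $K_i$. Since $\hG$ is cubic, each vertex of $X$ has exactly one neighbour in each $K_i$, and none in $X$. As only four edges leave $K_i$ and $\hG$ is $3$-connected, $\hG[K_i]$ is connected.

\begin{LE}\label{apart}
The sets $K_i$ can be numbered so that $Y=X\cup K_2\cup K_3$ is disjoint from $\sigma Y$.
\end{LE}

\begin{proof}
\begin{claim}\label{c1}
If $z\in K_i$, then $z$ has at most one neighbour in $X$, and $\hG[K_i]\backslash z$ is connected.
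\end{claim}

\begin{cproof}
If $z$ has two neighbours in $X$, then these two have only three neighbours in the brace $B_i$. So $B_i$ is $K_{3,3}$, which does not pack. This proves the first statement. At most seven edges leave $K_i-\{z\}$. Hence, if this set is disconnected, then exactly three edges leave one of its components. A cut of size three in a cubic bipartite graph is tight, and therefore that component is a single vertex. It has at least two neighbours in $X$, contrary to the first statement.
\end{cproof}

\begin{claim}\label{c2}
Some $K_i$ is disjoint from $\sigma X$.
\end{claim}

\begin{cproof}
Suppose not. Then each $\sigma K_j$ meets $X$, and some $K_i$ has exactly one vertex $z$ in $\sigma X$. By Claim~\ref{c1} the set $K_i-\{z\}$ lies in one component $\sigma K_j$ of $\hG\backslash\sigma X$, and at least three vertices of $X$ have a neighbour in it. These three lie in $\sigma K_j\cup\sigma X$. The other two components cannot then both meet $X$, a contradiction.
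\end{cproof}

If $\sigma X=X$, then $\sigma$ has at least two orbits on $\{K_1,K_2,K_3\}$, and the two vertices in the image of $X$ disconnect $G$. Thus $\sigma X\ne X$. With $K_i$ as in Claim~\ref{c2}, the connected set $K_i\cup(X-\sigma X)$ lies in one component of $\hG\backslash\sigma X$. The other two components $W,W'$ avoid $X$, so each lies in one of $K_1,K_2,K_3$. Every vertex of $\sigma X$ has a neighbour in $W$ and a neighbour in $W'$. By considering a vertex of $\sigma X-X$ we see that $W$ and $W'$ lie in the same set, say $K_1$. No vertex of $X$ has two neighbours in $K_1$, so $\sigma X\subseteq K_1$, and hence $X\subseteq\sigma K_1$. The set $Y$ is connected, includes $X$ and avoids $\sigma X$. Therefore $Y\subseteq\sigma K_1=V(\hG)-\sigma Y$.
\end{proof}

Fix such a numbering. A {\em local change} of $\zC_c$ is a packing in $\hG$, different from $\zC_c$, in which every edge of colour $\bar c$ has both ends in $Y$.

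\begin{LE}\label{local}
For each colour $c$, every local change of $\zC_c$ has fewer than $k$ circuits.
\end{LE}

\begin{proof}
Let $\zC$ be a local change of size $k$, and let $f$ be an edge of colour $c$ with an end in $Y$. Then $\sigma f$ has colour $\bar c$ and has an end outside $Y$, so $\zC$ does not use $\sigma f$. By Lemma~\ref{rigid} it uses $f$. Thus at every vertex of $Y$ the packing $\zC$ uses the edge of colour $c$, and so it uses no edge of colour $\bar c$ at all. Hence $\zC=\zC_c$, a contradiction.
\end{proof}

\section{Trisums, part II}\label{sec-II}

Let $W$ be $K_2$ or $K_3$, and let $B_W$ be the corresponding brace $B_i$. The {\em $c$-trace} of $W$ is the subgraph formed by the edges of $\hM\cup c$ with an end in $W$. It covers $W$. Its components are circuits within $W$ and paths with both ends in $X$; we call them the {\em $c$-circuits} and {\em $c$-paths} of $W$. Let $n_c(W)$ be the number of $c$-circuits.

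Since $B_W$ has a perfect matching, $W$ has equally many vertices in both colour classes. So each of $\hM,P,Q$ has as many edges from $W$ to $\{a_1,a_2\}$ as from $W$ to $\{b_1,b_2\}$. The {\em type} of $W$ is the number of edges of $\hM$ between $W$ and $X$; it is $0$, $2$ or $4$.

\begin{LE}\label{type0}
If $W$ has type $0$, then the four edges between $W$ and $X$ have the same colour $c$. Moreover $n_{\bar c}(W)=n_c(W)+1$, and the two $c$-paths of $W$ lie in different circuits of $\zC_c$.
\end{LE}

\begin{proof}
Suppose first that both colours occur. We may assume that the $P$-path of $W$ joins $a_1$ to $b_1$ and the $Q$-path joins $a_2$ to $b_2$. For either colour $c$, exactly $n_c(W)+1$ circuits of $\zC_c$ meet $W$. They may be replaced by any packing within $W$, so by Lemma~\ref{local} such a packing has at most $n_c(W)$ circuits. In particular $n_P(W)=n_Q(W)$; call this number $s$.

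In $B_W$ consider the perfect matching consisting of $a_1b_1$, $a_2b_2$ and the edges of $\hM$ within $W$. The two traces give $2s$ alternating circuits, and the two paths give two more when closed by $a_1b_1$ and $a_2b_2$. Together with $a_1b_1a_2b_2$ we have $2s+3$ alternating circuits that use each matching edge twice. So every transversal has size at least $s+2$, and $B_W$ has a packing of size $s+2$. At most $s$ of its circuits lie within $W$. Hence it consists of $s$ circuits within $W$, a path through $W$ closed by $a_1b_1$, and a path through $W$ closed by $a_2b_2$. In $\zC_P$ replace the $P$-trace of $W$ by these $s$ circuits and the first path. The resulting packing misses the interior of the second path. It is a local change of size $k$, contrary to Lemma~\ref{local}.

So all four edges have the same colour $c$. Replacing the $\bar c$-circuits of $W$ in $\zC_{\bar c}$ by the $c$-circuits of $W$ is a local change, whence $n_c(W)<n_{\bar c}(W)$. Let the two $c$-paths lie in $j\le2$ circuits of $\zC_c$. Replacing all circuits of $\zC_c$ that meet $W$ by the $\bar c$-circuits of $W$ is a local change, whence $n_{\bar c}(W)<n_c(W)+j$. The lemma follows.
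\end{proof}

\begin{LE}\label{type2}
Let $W$ have type $2$, with edges of $\hM$ joining it to $a_1$ and $b_1$. Then the edges from $a_2$ and $b_2$ to $W$ have the same colour $c$, and the $\bar c$-path of $W$ joins $a_1$ to $b_1$. The two $c$-paths of $W$ join $a_1$ to $b_1$ and $a_2$ to $b_2$, and they lie in the same circuit of $\zC_c$. Moreover $n_{\bar c}(W)>n_c(W)$.
\end{LE}

\begin{proof}
The first sentence of the conclusion follows from the balance noted above. By parity, the $c$-path from $a_1$ ends in $b_1$ or $a_2$. Suppose that it ends in $a_2$. We use an argument from the proof of \cite[Lemma~7.1]{GT}. In $B_W$ take the perfect matching consisting of $a_2b_2$ and the edges of $\hM$ with an end in $W$. Direct its edges from the class of $a_1$ to the class of $b_1$, and direct all other edges the opposite way. The alternating circuits are then the directed circuits, and the $c$-paths are directed paths $R_1$ from $a_1$ to $a_2$ and $R_2$ from $b_2$ to $b_1$.

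The $\bar c$-path is directed from $a_1$ to $b_1$ and avoids $a_2$ and $b_2$. It has a subpath $R$ from $R_1$ to $R_2$ with no internal vertex on either. Let $H$ be the union of $R_1$, $R_2$, $R$ and the circuit $a_1b_1a_2b_2$. Our matching restricts to a perfect matching of $H$. Consider the circuit formed by $R_1$ and $a_2b_2a_1$, the circuit formed by $R_2$ and $b_1a_2b_2$, and the circuit that uses $R$ and the edge $b_1a_1$. No edge lies in all three, so $\tau\ge2$ in $H$. The third is the only directed circuit of $H$ that avoids $a_2b_2$. It passes through $a_1$ and $b_1$, and $H\backslash\{a_1,b_1\}$ is acyclic. So $\nu=1$ in $H$, contrary to the fact that $B_W$ packs. Thus the $c$-paths have the stated ends.

In $\zC_{\bar c}$ replace the $\bar c$-trace of $W$ by its $c$-trace, omitting the path from $a_2$ to $b_2$. This is a local change, so $n_c(W)<n_{\bar c}(W)$. Finally, suppose that the two $c$-paths lie in different circuits of $\zC_c$. Delete the circuit through $a_2$, and replace the rest of the $c$-trace of $W$ by the $\bar c$-trace. This is a local change of size $k-1-n_c(W)+n_{\bar c}(W)\ge k$, a contradiction.
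\end{proof}

\begin{proof}[Proof of Proposition~\ref{mainprop}]
Let $\{K,L\}=\{K_2,K_3\}$, where the type of $K$ is at least the type of $L$. The two types add up to at most four.

\setcounter{claim}{0}
\begin{claim}\label{d1}
$L$ has type $0$, and $K$ has type $0$ or $4$.
\end{claim}

\begin{cproof}
Otherwise $K$ has type $2$. We may assume that $\hM$ joins $a_1$ and $b_1$ to $K$; let $c$ be as in Lemma~\ref{type2} for $K$. If $L$ has type $2$, then by that lemma $L$ has a path of each colour from $a_2$ to $b_2$. Its $c$-path and the $c$-path of $K$ with the same ends form a circuit of $\zC_c$. This circuit misses the other $c$-path of $K$, contrary to Lemma~\ref{type2}.

So $L$ has type $0$. The edge from $a_2$ to $K$ has colour $c$, and hence all edges from $X$ to $L$ have colour $\bar c$. The two $\bar c$-paths of $L$ lie in different circuits of $\zC_{\bar c}$, and the $\bar c$-path of $K$ joins $a_1$ to $b_1$. Therefore the paths of $L$ join $a_1$ to $b_1$ and $a_2$ to $b_2$. In $\zC_c$ replace the $c$-traces of $K$ and $L$ by their $\bar c$-traces, omitting the path of $L$ from $a_1$ to $b_1$. We gain at least one circuit in $K$ and lose exactly one in $L$, contrary to Lemma~\ref{local}.
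\end{cproof}

By symmetry we may assume that the edges from $X$ to $L$ have colour $P$. If $K$ has type $0$, then the edges from $X$ to $K$ have colour $Q$. For either type, $K$ has two $Q$-paths and $L$ has two $P$-paths, and each of these joins some $a_i$ to some $b_j$. Put $d=n_Q(K)+n_Q(L)$.

\begin{claim}\label{d2}
The $Q$-paths of $K$ and the $P$-paths of $L$ together form one circuit $Z$. If $K$ has type $0$, then $n_P(K)+n_P(L)=d$. If $K$ has type $4$, then $n_P(K)=n_Q(K)$, the $P$-paths of $K$ and of $L$ pair up $X$ in the same way, and exactly $d+1$ circuits of $\zC_P$ meet $Y$, all lying within $Y$.
\end{claim}

\begin{cproof}
Let $K$ have type $0$. By Lemma~\ref{type0}, $n_P(K)=n_Q(K)+1$ and $n_Q(L)=n_P(L)+1$, which gives the formula for $d$. Suppose that the $Q$-paths of $K$ and the $P$-paths of $L$ pair up $X$ in the same way. Then replacing the $P$-traces of $K$ and $L$ in $\zC_P$ by their $Q$-traces is a local change of size $k$. This is impossible, so $Z$ exists.

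Let $K$ have type $4$. The $P$-paths of $L$ lie in different circuits of $\zC_P$, so the $P$-paths of $K$ pair up $X$ in the same way as they do. If the $Q$-paths of $K$ did so too, we could exchange the two traces of $K$ between $\zC_P$ and $\zC_Q$ and obtain two local changes of total size $2k$. So $Z$ exists. Exactly $p=n_P(K)+n_P(L)+2$ circuits of $\zC_P$ meet $Y$, and they lie within $Y$. Replacing them by the $d$ $Q$-circuits of $K$ and $L$ shows that $d<p$. At most $d+2$ circuits of $\zC_Q$ meet $Y$, and replacing them by those $p$ circuits shows that $p<d+2$. Thus $p=d+1$. Since $n_Q(L)=n_P(L)+1$, we get $n_P(K)=n_Q(K)$.
\end{cproof}

Let $H$ be obtained from $G$ by deleting the images of all edges that have an end in $K\cup L$ and lie neither in $\hM$ nor in $Z$. The edges of colour $Q$ in $L$ are among these, so $H$ is a proper spanning subgraph of $G$ that includes $M$.

\begin{claim}\label{d3}
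$\nu(\hH,\hM)\ge k-2d$.
\end{claim}

\begin{cproof}
We modify $\zC_P$ separately within the disjoint sets $Y$ and $\sigma Y$. The part of $\zC_P$ incident with $\sigma(K\cup L)$ is obtained by applying $\sigma$ to the $Q$-traces of $K$ and $L$. Its paths lie in $\hH$, and we discard its $d$ circuits. If $K$ has type $0$, we also discard the $d$ $P$-circuits of $K$ and $L$; the $P$-paths of $L$ lie in $\hH$. If $K$ has type $4$, then $Z$ is $\hM$-alternating, and we replace the $d+1$ circuits within $Y$ by $Z$. In both cases we obtain a packing of $\hH$ of size $k-2d$.
\end{cproof}

\begin{claim}\label{d4}
$\nu(H,M)\le\nu-d$.
\end{claim}

\begin{cproof}
By Lemma~\ref{apart} we may identify $\hG[Y]$ with its image in $G$. Let $\zC$ be a packing in $H$. It meets $K\cup L$ only in some of the four paths that make up $Z$, and it uses each of these entirely or not at all. We find a packing in $G$ of size $|\zC|+d$.

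If $\zC$ uses no $P$-path of $L$, add the $d$ $Q$-circuits of $K$ and $L$. So suppose that a circuit $C\in\zC$ uses a $P$-path $R$ of $L$. If $K$ has type $0$, then $\zC$ uses no $Q$-path of $K$, because each of them shares an end with $R$ and neither edge at that end is in $M$. In this case add the $d$ $P$-circuits of $K$ and $L$.

Let $K$ have type $4$. Then $C$ uses the edges of $M$ at both ends of $R$, and hence both $Q$-paths of $K$. If $C=Z$, replace it by the $d+1$ circuits of $\zC_P$ within $Y$. Otherwise $\zC$ does not use the other $P$-path of $L$. The union of $R$ and the two $Q$-paths is a subpath of $C$ that begins and ends with edges of $M$. By Claim~\ref{d2} some $P$-path of $K$ has the same ends, and it too begins and ends with edges of $M$. Reroute $C$ along this path, and add the $P$-circuits of $K$ and the $Q$-circuits of $L$. Their number is $n_P(K)+n_Q(L)=d$.
\end{cproof}

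By \eqref{proper} and Claims~\ref{d3} and~\ref{d4},
$$k-2d\le\nu(\hH,\hM)\le2\nu(H,M)\le2\nu-2d,$$
contrary to Lemma~\ref{rigid}. This completes the proof of Proposition~\ref{mainprop}, and hence of Theorem~\ref{main}.
\end{proof}

\section{Concluding remarks}\label{sec-end}

The conditions of Corollary~\ref{struct} can be tested in polynomial time. The bricks and braces can be found in polynomial time \cite{ELP}, and braces are handled by the algorithm of \cite{RST}. A simple brick $G$ is solid and Pfaffian if and only if its adjacency matrix has a skew-symmetric signing whose determinant equals the permanent of the unsigned matrix. One direction was shown in Lemma~\ref{cover}. For the other, let $G$ have $\Phi$ perfect matchings. The determinant of a skew-symmetric signing is at most $\Phi^2$, and the permanent is at least $\Phi^2$, with equality only if $G$ is solid. Now the algorithm of \cite{RST}, applied to $\hG$, finds a signing whose determinant has the right absolute value, if there is one. Since $\hG$ is bipartite and matching covered, all such signings arise from this one by negating rows and columns. Whether one of them is skew-symmetric is then a system of linear equations over $GF(2)$.

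Our definition asks for equality for all perfect matchings. For bipartite graphs, Guenin and Thomas show that it makes no difference to fix one perfect matching $M$ and to consider only the subgraphs that include $M$. In general it does make a difference. Let $M$ be a perfect matching of the prism with exactly one edge between the two triangles. Each of its other two edges is a transversal, so $\tau=\nu$ in every subgraph that includes $M$, although the prism does not pack. We have not characterized the pairs $(G,M)$ with this weaker property. That is the problem of packing circuits in bidirected graphs, and Theorem~\ref{main} gives only a sufficient condition for it.

\begin{thebibliography}{99}

\bibitem{CLM04}
M.~H.~de Carvalho, C.~L.~Lucchesi and U.~S.~R.~Murty, The perfect matching polytope and solid bricks, {\em J.~Combin.\ Theory Ser.~B} {\bf 92} (2004), 319--324.

\bibitem{CLM12}
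M.~H.~de Carvalho, C.~L.~Lucchesi and U.~S.~R.~Murty, A generalization of Little's theorem on Pfaffian orientations, {\em J.~Combin.\ Theory Ser.~B} {\bf 102} (2012), 1241--1266.

\bibitem{ELP}
J.~Edmonds, L.~Lov\'asz and W.~R.~Pulleyblank, Brick decompositions and the matching rank of graphs, {\em Combinatorica} {\bf 2} (1982), 247--274.

\bibitem{Gue}
B.~Guenin, Circuit Mengerian directed graphs, in {\em Integer Programming and Combinatorial Optimization}, Lecture Notes in Comput.\ Sci.\ {\bf 2081}, Springer, 2001.

\bibitem{GT}
B.~Guenin and R.~Thomas, Packing directed circuits exactly, {\em Combinatorica} {\bf 31} (2011), 397--421. Numbering as in arXiv:1012.2749.

\bibitem{KLLN}
N.~Kothari, O.~Lee, C.~L.~Lucchesi and C.~Nunes da Silva, Cubic graphs, $S$-minors and conformal minors, arXiv:2606.04173.

\bibitem{KM}
N.~Kothari and U.~S.~R.~Murty, $K_4$-free and $\overline{C_6}$-free planar matching covered graphs, {\em J.~Graph Theory} {\bf 82} (2016), 5--32.

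\bibitem{LP}
L.~Lov\'asz and M.~D.~Plummer, {\em Matching Theory}, North-Holland, 1986.

\bibitem{LCKM}
C.~L.~Lucchesi, M.~H.~de Carvalho, N.~Kothari and U.~S.~R.~Murty, On two unsolved problems concerning matching covered graphs, {\em SIAM J.~Discrete Math.} {\bf 32} (2018); arXiv:1705.09428.

\bibitem{LY}
C.~L.~Lucchesi and D.~H.~Younger, A minimax theorem for directed graphs, {\em J.~London Math.\ Soc.} {\bf 17} (1978), 369--374.

\bibitem{McC}
W.~McCuaig, P\'olya's permanent problem, {\em Electron.\ J.~Combin.} {\bf 11} (2004), R79.

\bibitem{PK}
L.~Pachter and P.~Kim, Forcing matchings on square grids, {\em Discrete Math.} {\bf 190} (1998), 287--294.

\bibitem{RST}
N.~Robertson, P.~D.~Seymour and R.~Thomas, Permanents, Pfaffian orientations, and even directed circuits, {\em Ann.\ of Math.} {\bf 150} (1999), 929--975.

\bibitem{ZWZ}
Y.~Zhang, Y.~Wu and H.~Zhang, Excluded conformal minors of Birkhoff--von Neumann graphs with equal global forcing number and maximum anti-forcing number, arXiv:2502.11391.

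\end{thebibliography}
\end{document}
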